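\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\vp}{\varphi}
\newcommand{\hU}{\widehat U}

\newtheorem*{mainthm}{Theorem}
\newtheorem*{denlem}{Lemma 2.1}
\newtheorem*{replem}{Repetition lemma 2.2}
\newtheorem*{decthm}{Decay theorem 3.1}
\newtheorem*{varlem}{Variance lemma 4.1}

\begin{document}

\title{Discrepancy Skew Products and Repeated Blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Aaronson, Bromberg and Nakada that the
discrepancy skew product over a badly approximable rotation is boundedly
rationally ergodic, with return sequence of order $n/\sqrt{\log n}$. One
induction on the length of the orbit replaces renormalization and affine random
walks.
\end{abstract}

\maketitle

\section*{\S1 Introduction}

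\subsection*{Discrepancy skew products}

Write $\T=\R/\Z$, and let $\vp:\T\to\Z$ equal $1$ on $[0,\frac12)$ and $-1$ on
$[\frac12,1)$. An irrational $\alpha$ determines the \emph{discrepancy skew
product}
\[
T_\alpha(x,y)=(x+\alpha,\,y+\vp(x))
\]
on $\T\times\Z$. It preserves the product $m$ of Lebesgue measure and counting
measure. Its iterates are described by the \emph{discrepancy cocycle}
$\vp_k(x)=\sum_{l=0}^{k-1}\vp(x+l\alpha)$, with $\vp_0=0$, which satisfies
\begin{equation}\label{cocycle}
\vp_{a+k}(x)=\vp_a(x)+\vp_k(x+a\alpha)\qquad(a,k\ge0).
\end{equation}
This map was studied by Schmidt \cite{S}. It is conservative and ergodic for
every irrational $\alpha$, by a theorem of Conze and Keane \cite{CK} (see also
\cite[\S1]{AK}).

\subsection*{Results}

Let $\|t\|$ be the distance from $t$ to $\Z$. From now on $\alpha$ is
\emph{badly approximable}, which means that
\[
c:=\inf_{q\ge1}\,q\,\|q\alpha\|>0 .
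\]
Note that $c<1$. Define the \emph{visit distributions} and the number of visits
to zero by
\[
U_n(x,\nu):=\#\{0\le k<n:\ \vp_k(x)=\nu\},\qquad \Psi_n(x):=U_n(x,0).
\]
We prove the main theorem of Aaronson, Bromberg and Nakada \cite{ABN}, with
explicit constants.

\begin{mainthm}
If $\alpha$ is badly approximable, then for all $n\ge2$,
\begin{equation}\tag{$\star$}\label{main}
\frac{c}{240}\,\frac{n}{\sqrt{\log n}}\ \le\ \int_\T\Psi_n(x)\,dx\ \le\
\sup_{x\in\T,\ \nu\in\Z}U_n(x,\nu)\ \le\ \frac{12}{c}\,\frac{n}{\sqrt{\log n}} .
\end{equation}
\end{mainthm}

With $M=2880/c^2$ this gives the statement in \cite{ABN}:
\[
\|\Psi_n\|_{L^\infty(\T)}\le M\int_\T\Psi_n\,dx
\quad\text{and}\quad
\frac1M\le\frac{\sqrt{\log n}}{n}\int_\T\Psi_n\,dx\le M .
\]
Moreover, for $A=\T\times\{0\}$ the sum
$S_n(1_A):=\sum_{k<n}1_A\circ T_\alpha^k$ takes the value $U_n(x,-y)$ at
$(x,y)$. Hence $\|S_n(1_A)\|_{L^\infty(m)}\le M\int_AS_n(1_A)\,dm$ for all $n$.
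For a conservative, ergodic map, this is the definition of \emph{bounded rational
ergodicity} \cite{A}.

The quadratic case is due to Aaronson and Keane \cite{AK}. It was sharpened in
\cite{ADDS} and extended to rational step functions in \cite{ABC}. The proof in
\cite{ABN} codes the orbit of $0$ by substitutions, models its visit
distributions by affine random walks, and establishes a rough local limit theorem
for those walks. More recently, Dolgopyat and Sarig \cite{DS} obtained a precise
local limit theorem for the visits of this orbit, for all badly approximable
$\alpha$, using the local limit theory of inhomogeneous Markov chains. None of
these results is used in proving \eqref{main}.

\subsection*{Proof perspective}

Let $q$ be an odd continued fraction denominator of $\alpha$. The first $q$
values of the walk $(\vp_k(x))_{k\ge0}$ split into at most five blocks, and each
block recurs $q$ steps later, displaced by $\pm1$ or $\pm3$ (\S2). In the
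generating function of $U_n(x,\cdot)$, a block and its displaced copy partly
cancel. Cutting the orbit into blocks has a cost, but for a bound of the form
$n^{1-\delta}$ the cost is only a factor $11^\delta$. When $\delta$ is small the
cancellation pays for it, and the bound follows by induction on $n$ (\S3). Fourier
inversion then gives the upper bound in \eqref{main}. The lower bound needs only
the variance of $\vp_k$ (\S4) and the Cauchy--Schwarz inequality.

Several ingredients are borrowed. Estimating $\Psi_n$ from above by generating
functions, and from below by $\sum_\nu U_n^2$, follows \cite{AK} and \cite{ABN};
see also \cite[\S3.3]{CC} for such sums of squares. Odd denominators come from the
ergodicity proofs in \cite{CK} and \cite{AK}. Cancellation between two copies of
a word was used by Bufetov and Solomyak \cite{BS} to bound twisted ergodic sums of
substitutions. The variance estimate is known (see \cite{H}, \cite{CIL}), and we
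include its proof. The contribution of this note is the induction in \S3, which
treats all lengths and all starting points together and so needs no symbolic
model of the orbit.

\section*{\S2 Repetitions in the discrepancy cocycle}

\subsection*{Odd denominators}

We recall from \cite{K} that the convergents $p_j/q_j$ of $\alpha$ satisfy
$1=q_0\le q_1<q_2<\cdots$,
\[
p_{j+1}q_j-p_jq_{j+1}=\pm1\quad\text{and}\quad|q_j\alpha-p_j|<1/q_{j+1}.
\]

\begin{denlem}
For each $n\ge2$ there are coprime integers $p,q$ with $q$ odd,
$|q\alpha-p|<1/q$ and $c^2n\le2q\le n$.
\end{denlem}

\begin{proof}
Since $c/q_j\le|q_j\alpha-p_j|<1/q_{j+1}$, we have $q_{j+1}<q_j/c$ for all $j$.
Take the largest $j$ for which $q_j$ is odd and at most $n/2$; it exists because
$q_0=1$. The numbers $q_{j+1}$ and $q_{j+2}$ are coprime, so one of them is odd
and therefore exceeds $n/2$. Thus $n/2<q_{j+2}<q_j/c^2$, and
$(p,q)=(p_j,q_j)$ will do.
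\end{proof}

\subsection*{Repeated blocks}

\begin{replem}
Let $p,q$ be as in Lemma 2.1 and let $x\in\T$. Then $\{0,\dots,q-1\}$ can be
partitioned into at most five intervals, on each of which
\[
h(k):=\vp_{k+q}(x)-\vp_k(x)
\]
is a constant belonging to $\{\pm1,\pm3\}$.
\end{replem}

\begin{proof}
We start as in the proof of the Denjoy--Koksma inequality. For $0\le k<q$, the
numbers $k\alpha-kp/q$ lie on the same side of $0$ and have modulus less than
$1/q$, while $kp$ runs through all residues modulo $q$. So for each $y\in\T$ the
circle is divided into $q$ half-open arcs of length $1/q$, which we call
\emph{cells}, each containing exactly one of the points $y+k\alpha$
$(0\le k<q)$.

Each of $[0,\frac12)$ and $[\frac12,1)$ contains at least $(q-3)/2$ whole cells,
so $|\vp_q(y)|\le3$. Also $\vp_q(y)$ is odd, being a sum of $q$ terms $\pm1$. By
\eqref{cocycle}, $h(k)=\vp_q(x+k\alpha)$, and hence $h(k)\in\{\pm1,\pm3\}$.

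Next,
\[
h(k+1)-h(k)=\vp(x+k\alpha+q\alpha)-\vp(x+k\alpha).
\]
This vanishes unless $x+k\alpha$ lies in one of two arcs of length
$\|q\alpha\|<1/q$, one adjacent to $0$ and the other to $\frac12$. Each of these
arcs meets at most two of the cells for $y=x$. So $h(k+1)\ne h(k)$ for at most
four values of $k$ in $\{0,\dots,q-1\}$.
\end{proof}

\section*{\S3 Generating functions of the visit distributions}

For $\theta\in\R$ put
\[
\hU_n(x,\theta):=\sum_{\nu\in\Z}U_n(x,\nu)e^{2i\theta\nu}
=\sum_{k=0}^{n-1}e^{2i\theta\vp_k(x)} .
\]

\begin{decthm}
Let $\theta\in\R$ and $\delta:=\frac{c^2}{180}\sin^2 3\theta$. Then
\[
|\hU_n(x,\theta)|\le n^{1-\delta}\qquad\text{for all }n\ge0\text{ and }x\in\T .
\]
\end{decthm}

\begin{proof}
Put $\gamma:=\frac19\sin^23\theta$, so that $c^2\gamma/2=10\delta$. Since
$|\sin3\theta|\le3|\sin\theta|$, we have
\begin{equation}\label{gain}
|1+e^{2i\theta h}|=2|\cos h\theta|\le2-\sin^2h\theta\le2-\gamma
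\qquad(h=\pm1,\pm3).
\end{equation}

We use induction on $n$. The cases $n=0,1$ are trivial, so let $n\ge2$. If $I$ is
an interval of nonnegative integers with $|I|<n$ elements, beginning at $a$, then
\eqref{cocycle} and the induction hypothesis give
\begin{equation}\label{block}
\Big|\sum_{k\in I}e^{2i\theta\vp_k(x)}\Big|
=|\hU_{|I|}(x+a\alpha,\theta)|\le|I|^{1-\delta}.
\end{equation}

Choose $q$ by Lemma 2.1. Let $I_1,\dots,I_5$ be the intervals of the Repetition
lemma, some possibly empty, with constants $h_1,\dots,h_5$ and lengths
$n_1,\dots,n_5$. Put $n_0:=n-2q$. Pairing the term $k$ with the term $k+q$ for
$0\le k<q$, we get
\[
\hU_n(x,\theta)=\sum_{r=1}^5(1+e^{2i\theta h_r})\sum_{k\in I_r}e^{2i\theta\vp_k(x)}
+\sum_{k=2q}^{n-1}e^{2i\theta\vp_k(x)} .
\]
By \eqref{gain} and \eqref{block},
\[
|\hU_n(x,\theta)|\le
\Big(n_0^{1-\delta}+2\sum_{r=1}^5n_r^{1-\delta}\Big)
-\gamma\sum_{r=1}^5n_r^{1-\delta}.
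\]
The eleven numbers $n_0,n_1,n_1,\dots,n_5,n_5$ add up to $n$. Since
$t\mapsto t^{1-\delta}$ is concave, the expression in parentheses is at most
\[
11\,(n/11)^{1-\delta}=11^\delta\,n^{1-\delta}\le(1+10\delta)\,n^{1-\delta},
\]
where the last step is Bernoulli's inequality. On the other hand,
$n_r^{1-\delta}\ge n_rn^{-\delta}$ and $n_1+\dots+n_5=q\ge c^2n/2$, so
\[
\gamma\sum_{r=1}^5n_r^{1-\delta}\ge\gamma\,q\,n^{-\delta}\ge10\delta\,n^{1-\delta}.
\]
Subtracting gives $|\hU_n(x,\theta)|\le n^{1-\delta}$.
\end{proof}

\section*{\S4 Variance of the discrepancy cocycle}

\begin{varlem}
If $n\ge2$ and $0\le k\le n$, then $\int_\T\vp_k^2\,dx\le48\,c^{-2}\log n$.
\end{varlem}

\begin{proof}
The Fourier coefficients of $\vp$ satisfy $\widehat\vp(0)=0$ and
$|\widehat\vp(j)|\le1/|j|$. By Parseval's identity and the usual bound for a
geometric sum,
\[
\int_\T\vp_k^2\,dx\le2\sum_{j\ge1}\frac1{j^2}
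\min\Big(n,\frac1{2\|j\alpha\|}\Big)^2 .
\]
Let $J=2^s$ with $s\ge0$. The points $0$ and $j\alpha$ $(J\le j<2J)$ are at
mutual distance at least $c/(2J)$ in $\T$. So on either side of $0$, the $r$th
nearest of these $j\alpha$ has $\|j\alpha\|\ge rc/(2J)$. Therefore
\[
\sum_{J\le j<2J}\min\Big(n,\frac1{2\|j\alpha\|}\Big)^2
\le2\sum_{r\ge1}\min\Big(n,\frac{J}{cr}\Big)^2
\le\frac4{c^2}\min(J^2,nJ),
\]
because $\sum_{r\ge1}r^{-2}<2$ and $\int_0^\infty\min(n,B/t)^2\,dt=2nB$ for
$B>0$. Summing over $s$, we obtain
\[
\int_\T\vp_k^2\,dx\le\frac8{c^2}\sum_{s\ge0}\min(1,n2^{-s})
\le\frac8{c^2}(\log_2n+3)\le\frac{48}{c^2}\log n .\qedhere
\]
\end{proof}

\section*{\S5 Proof of the main result}

Fix $n\ge2$. The middle inequality in \eqref{main} is obvious.

\subsection*{The upper bound}

Let $L:=\frac{c^2}{180}\log n$. Fourier inversion and the Decay theorem give, for
all $x$ and $\nu$,
\[
U_n(x,\nu)\le\frac1\pi\int_0^\pi|\hU_n(x,\theta)|\,d\theta
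\le\frac n\pi\int_0^\pi e^{-L\sin^23\theta}\,d\theta
=\frac{2n}\pi\int_0^{\pi/2}e^{-L\sin^2t}\,dt .
\]
Since $\sin t\ge2t/\pi$ on $[0,\frac\pi2]$, the right side is at most
\[
n\int_0^\infty e^{-Lu^2}\,du=\frac{\sqrt{45\pi}}{c}\,\frac n{\sqrt{\log n}}
\le\frac{12}c\,\frac n{\sqrt{\log n}} .
\]

\subsection*{The lower bound}

Let $R:=10\sqrt{\log n}/c$, and note that $R\ge1$. By the Variance lemma and
Chebyshev's inequality, for each $k<n$ the set where $|\vp_k|\le R$ has measure at
least $\frac12$. Summing over $k$ and using the Cauchy--Schwarz inequality,
\[
\frac{n^2}4\le\Big(\int_\T\sum_{|\nu|\le R}U_n(x,\nu)\,dx\Big)^2
\le3R\int_\T\sum_{\nu\in\Z}U_n(x,\nu)^2\,dx .
\]
The sum $\sum_\nu U_n(x,\nu)^2$ counts the pairs $0\le j,k<n$ with
$\vp_j(x)=\vp_k(x)$. For $j\le k$ this equation says, by \eqref{cocycle}, that
$\vp_{k-j}(x+j\alpha)=0$. Hence
\[
\sum_{\nu\in\Z}U_n(x,\nu)^2\le2\sum_{j=0}^{n-1}\Psi_n(x+j\alpha).
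\]
Integrating, we find $n^2/4\le6Rn\int_\T\Psi_n\,dx$, that is,
\[
\int_\T\Psi_n\,dx\ge\frac n{24R}=\frac c{240}\,\frac n{\sqrt{\log n}} .
\]
This proves \eqref{main}.\qed

\subsection*{Concluding remarks}\

\smallskip\noindent{\bf 1.}
The symmetry $\vp(x+\frac12)=-\vp(x)$ was not needed. If $0<a<b$ are coprime, the
same proof gives \eqref{main} for the function $b\,1_{[0,a/b)}-a$, with constants
depending on $b$ and $c$. In Lemma 2.1, replace ``$q$ odd'' by ``$b\nmid q$''.
Then $h(k)\equiv-aq\not\equiv0\pmod b$, and counting cells gives $|h(k)|\le2b$.
In \S3, take $\gamma=H^{-2}\sin^2H\theta$ with $H=(2b)!$, and
$\delta=c^2\gamma/20$. In \S4, use $|\widehat\vp(j)|\le b/|j|$.

\smallskip\noindent{\bf 2.}
The argument determines orders of magnitude only. It does not give the finer
asymptotics of \cite{ADDS} and \cite{DS}. Nor does it address the closing remarks
of \cite{ABN} on subsequences for rotation numbers that are not badly
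approximable.

\end{document}
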